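\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\centerline{\large\bf A Sharp Layering Transition in the Spreading}
\centerline{\large\bf of Solid-on-Solid Droplets}
\vskip8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.--}
Spreading of non-volatile droplets is studied analytically in the irreversible solid-on-solid model of Ven\"al\"ainen, Ala-Nissila and Kaski. We prove that the change from rounded to layered profiles is a sharp transition at $kT_c=|\tau|/[2\ln(1+\sqrt2)]$, where $\tau$ is the lateral coupling, independently of the substrate potential. Below $T_c$ the layers develop separate steps, whose height is the Onsager--Yang magnetization. At and above $T_c$ there are no sharp steps. At every positive temperature, the spreading time of a thin droplet is proportional to its area up to logarithms.

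\vskip6mm
{\it Introduction.--}
Ellipsometry shows that droplets a few molecules thick can spread in two quite different ways. Some develop terraces separated by steps of molecular height \cite{HesN,HesP}, while others keep a smooth, rounded profile \cite{Alb}. The outcome depends on both the liquid and the substrate. Experiments and models are reviewed in Ref.~\cite{Rev}.

Analytic theories of terraced spreading take the layers as given, either as incompressible discs \cite{deG} or as the variables of a horizontal solid-on-solid (SOS) model \cite{Abr}. Ven\"al\"ainen {\it et al.} \cite{VAK1,VAK2} introduced an SOS model in which they must form by themselves. Monte Carlo runs gave late Gaussian profiles at infinite temperature, rounded shapes at $kT/|\tau|=1$ and $0.8$, and layering at $0.6$. Later work has concentrated on lattice gases with one or two layers, where the $t^{1/2}$ law was obtained from mean field theory \cite{Bur} and simulations \cite{ACM,Mar}. Closest to the present question, Popescu and Dietrich \cite{PD} found from simulations and a mean field diffusion equation that a spreading monolayer develops a sharp interface above a threshold attraction.

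However, to our knowledge a transition between the two morphologies has not been proved for any such multilayer model. The rigorous entropy method \cite{GPV} covers phase coexistence for reversible continuous spin models of gradient type \cite{Rez}. It covers reversible lattice gases under mixing conditions which exclude coexistence \cite{VY}. The model of Ref.~\cite{VAK1} is neither reversible nor of gradient type. In this letter we show that it is nevertheless in local equilibrium on all scales up to nearly the diffusion length, at every positive temperature. From this we obtain the transition temperature and the step heights exactly.

\vskip6mm
{\it The model.--}
Columns of integer height $h_x\ge0$ occupy a periodic $N\times N$ lattice, with $N$ even and large. The hamiltonian of Refs.~\cite{VAK1,VAK2} is
\begin{equation}
\begin{split}
H&=\tau\sum_{\langle xy\rangle}\min(h_x,h_y)+\sum_xV(h_x)h_x\\
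&=\frac{|\tau|}{2}\sum_{\langle xy\rangle}|h_x-h_y|+\sum_x[V(h_x)+2\tau]h_x ,
\end{split}\label{H}
\end{equation}
where $\tau<0$ and each nearest neighbour bond is counted once. Time is continuous, and a particle can move from $x$ to a neighbour $y$ only if $h_x>h_y$.

If $h_x-h_y=1$ we call the move a {\it slide}. It exchanges the two heights, at the rate $\min\{1,e^{-\beta\Delta H}\}$ with $\beta=1/kT$. If $h_x-h_y\ge2$ we call the bond a {\it cliff} and the move a {\it permeation}. Permeation is irreversible. We assume only that its rate lies in $[\kappa,1]$ for a fixed $\kappa>0$. This includes the Metropolis rules of Ref.~\cite{VAK1}, with either the transient or the relaxed energy, for every potential used there. We take $\kappa$ small enough to bound the slide rates too.

The initial configuration is arbitrary and enters through
\[
W=1+N^{-2}\sum_xh_x(0)^2 .
\]
The letters $C,c$ denote positive constants. They may depend on $\beta\tau$, $\kappa$ and the fixed parameters of each statement, but not on $N$, the time or the window size $R$ introduced below.

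We shall compare the droplet with the square lattice gas having energy $\tau$ per occupied pair of neighbours, which is the Ising model with coupling $|\tau|/4$. Put
\begin{equation}
kT_c=\frac{|\tau|}{2\ln(1+\sqrt2)}\approx0.567|\tau|,\qquad
\rho_\pm=\frac12\pm\frac12\Big[1-\sinh^{-4}\frac{|\tau|}{2kT}\Big]^{1/8},\label{Tc}
\end{equation}
the second formula applying for $T<T_c$. We use the following equilibrium facts \cite{Ons,Aiz,Geo}. For each $\rho\in(0,1)$ there is exactly one translation invariant Gibbs state $\nu_\rho$ of density $\rho$, among all activities. It is ergodic unless $T<T_c$ and $\rho_-<\rho<\rho_+$, in which case it is a mixture of $\nu_{\rho_-}$ and $\nu_{\rho_+}$. With $\nu_0$ and $\nu_1$ the empty and full lattices, $\nu_\rho$ is continuous in $\rho\in[0,1]$.

For a thickness $\theta=n+\rho$ with integer $n\ge0$, let $P_\theta$ describe $n$ full layers with the gas $\nu_\rho$ on top. We call $\theta$ {\it forbidden} if $T<T_c$ and $\rho_-<\rho<\rho_+$, and {\it allowed} otherwise.

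A {\it window} $B$ is an $R\times R$ square, in any of its $N^2$ positions. We write $\langle F\rangle_B$ for the average of a local function $F$ translated to the sites of $B$. Given a block size $\ell$ and a tolerance $\gamma>0$, the window is {\it in equilibrium at} $\theta$ if
\[
|\langle F\rangle_B-P_\theta(F)|\le\gamma
\]
for every function $0\le F\le1$ of the heights in an $\ell\times\ell$ block. It is {\it in equilibrium} if this holds for some $\theta$.

\vskip6mm
{\it Results.--}
First we take infinite temperature, where all rates equal one. Let $\Delta$ be the lattice Laplacian, and let the droplet have $M$ particles and initial height at most $K$.

{\bf Proposition.} {\it If $\phi$ changes by at most one across each bond, then for all $t$}
\begin{equation}
\frac1M\Big|\sum_x\phi_x\big[\E h_x(t)-(e^{t\Delta}h(0))_x\big]\Big|\le\frac{K-1}{2}.\label{heat}
\end{equation}

{\it Proof.} The function $\phi(s)=e^{(t-s)\Delta}\phi$ also changes by at most one across each bond. The mean current through $b=xy$ is $\E\,\mathrm{sgn}(h_x-h_y)$. It differs from $\E(h_x-h_y)$ by at most $\E e_b$, where $e_b=\max\{|h_x-h_y|-1,0\}$. Hence the derivative of $\sum_x\phi_x(s)\E h_x(s)$ is at most $\sum_b\E e_b$ in modulus. A move across $b$ lowers $\sum_xh_x(h_x-1)$ by $2e_b$, so $\int_0^\infty\sum_b\E e_b\,ds\le M(K-1)/2$. $\square$

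The proof also holds on the infinite lattice. A droplet of initial width $L$ therefore becomes Gaussian, and $\phi_x=|x|$ gives the mean radius $\sqrt{\pi t}+O(K+L)$. This proves the late time behaviour reported in Ref.~\cite{VAK1}. Heat equation limits for related exclusion processes with annihilation were obtained in Ref.~\cite{Sas}.

Next we consider any $T>0$. In the three theorems below, the droplet is observed at a time drawn uniformly from $[0,t]$, where $t\ge3$.

{\bf Theorem 1.} {\it For all $\ell$ and $\gamma$, every initial configuration, and $2\le R\le N$, the mean fraction of windows which are not in equilibrium is at most}
\begin{equation}
C\Big(\frac{WR^2\ln t}{t}+e^{-cR^2}\Big).\label{LE}
\end{equation}

{\it Proof.} Let $\sigma_x=h_x \bmod 2$, and introduce the Ising weight
\[
\omega(h)=\exp\Big(-\frac{\beta|\tau|}{2}\,\#\{\langle xy\rangle:\sigma_x\ne\sigma_y\}\Big).
\]
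Changing two columns changes $\omega$ by a bounded factor. Let $p(h)$ be the distribution at time $s$, and put $f=p/\omega$ and $g=\sqrt f$. If $h^{xy}$ is $h$ with the heights at $x$ and $y$ exchanged, define
\[
d_{xy}=\sum_h\omega(h)\,[g(h^{xy})-g(h)]^2 .
\]
There are five steps.

{\it (a) Total dissipation.} Call a bond $b=xy$ with $h_x\ne h_y$ {\it irregular} if, in $h$ or in $h^{xy}$, one of the seven bonds meeting $b$ (including $b$) is a cliff. Otherwise call it {\it regular}. Both properties are invariant under $h\to h^{xy}$. A move across a regular bond is a slide. It leaves the last sum in Eq.~(\ref{H}) unchanged, and on the bonds which it affects $|h_x-h_y|$ is the indicator of unequal parities. It therefore obeys detailed balance with respect to $\omega$. With $q_b$ the probability that $b$ is irregular, we claim that
\begin{equation}
\int_0^t\sum_b(d_b+q_b)\,ds\le CWN^2\ln t .\label{diss}
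\end{equation}

Slides conserve $\sum h_x^2$ and each permeation lowers it by at least two, so there are at most $WN^2/2$ permeations. The mean time integral of the number of cliffs is then at most $WN^2/2\kappa$. Each cliff meets seven bonds, so the mean number of moves across bonds meeting a cliff is at most $CWN^2$. Only these moves can destroy cliffs, at most seven each. Every other irregular move creates a cliff, and creations exceed destructions by at most $2N^2$. The mean number of all irregular moves is thus at most $CWN^2$. Since rates are at least $\kappa$, the same bound holds for $\int\sum_bq_b\,ds$.

Now let $S=\sum p\ln f$, and let $r(h,h')$ be the rates. For $s>0$, $p$ is positive on all reachable configurations, and
\[
\frac{dS}{ds}=\sum_{h\to h'}p(h)\,r(h,h')\ln\frac{f(h')}{f(h)} .
\]
By detailed balance and $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, the regular moves contribute at most $-2\kappa$ times the part of $\sum_bd_b$ coming from regular bonds. For an irregular move, $\ln a\le\ln t+a/t$ bounds the summand by
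\[
p(h)\,r(h,h')\ln t+Cp(h')/t .
\]
Each $h'$ is reached by at most $4N^2$ moves, so these terms integrate to at most $CWN^2\ln t$.

We have $S(0)\le CN^2$. We also have $S(t)\ge-WN^2$, because $\omega\le1$ and there are at most $2^{M+N^2}\le2^{WN^2}$ configurations. This bounds the regular part of $\int\sum_bd_b\,ds$. The irregular part of $d_b$ is at most $Cq_b$, since $[g(h^{xy})-g(h)]^2\le f(h^{xy})+f(h)$. Eq.~(\ref{diss}) follows.

{\it (b) Distant exchanges.} Fix $s$ and a window $B$, and let $D_B=\sum_{b\subset B}(d_b+q_b)$. We show that
\begin{equation}
R^{-4}\sum_{x,y\in B}d_{xy}\le CD_B .\label{far}
\end{equation}
This is a moving particle lemma of the kind found in Refs.~\cite{SY,Qua}. We include a proof for columns of arbitrary height.

Suppose that $(xy)$ is a product of exchanges $\chi_1,\dots,\chi_m$, and that all partial products change $\omega$ by a uniformly bounded factor. Telescoping and the triangle inequality give $d_{xy}^{1/2}\le C\sum_kd_{\chi_k}^{1/2}$, with $C$ independent of $m$. In particular, $(xy)=(xx')(x'y)(xx')$ gives
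\begin{equation}
d_{xy}^{1/2}\le C\big(d_{xx'}^{1/2}+d_{x'y}^{1/2}\big).\label{tri}
\end{equation}

Take sites $x_0,\dots,x_m$ at spacing two along a row or column of $B$. No two are neighbours. Freeze all other heights, and restrict the sums defining $d$ accordingly. Then $\omega$ factorizes over the $x_i$. The factor at $x_i$ is fixed by its number of odd neighbours, which we call its {\it type}. There are five types, and an exchange between sites of equal type preserves $\omega$. If at most $J$ types occur strictly between $x_i$ and $x_j$, we claim that
\begin{equation}
d_{x_ix_j}^{1/2}\le C^J\sum_{k=i}^{j-1}d_{x_kx_{k+1}}^{1/2}.\label{ind}
\end{equation}
For $J=0$ the sites are consecutive and there is nothing to prove. Otherwise, let $y_1,\dots,y_n$ be, in order, all intermediate sites of one type. Put $y_0=x_i$, $y_{n+1}=x_j$ and $\chi_k=(y_ky_{k+1})$. Then
\[
(x_ix_j)=\chi_0\chi_1\cdots\chi_{n-1}\chi_n\chi_{n-1}\cdots\chi_1\chi_0 .
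\]
Only $\chi_0$ and $\chi_n$ can change $\omega$, and they occur three times in all. Hence $d_{x_ix_j}^{1/2}\le C\sum_kd_{\chi_k}^{1/2}$. At most $J-1$ types occur between $y_k$ and $y_{k+1}$, so Eq.~(\ref{ind}) follows by induction.

By Minkowski's inequality, Eq.~(\ref{ind}) with $J=5$ remains true after summing over the frozen heights. Join any $x,y\in B$ by the path in $B$ which follows first a row and then a column. We apply Eq.~(\ref{tri}) to pass the corner, to remove one bond from a segment of odd length, and to split each step of length two. This gives $d_{xy}^{1/2}\le C\sum d_b^{1/2}$, and so $d_{xy}\le CR\sum d_b$, with sums along the path. Each bond lies on at most $R^3$ paths, which proves Eq.~(\ref{far}).

{\it (c) Only two heights occur.} Let $A_0$ be the fraction of pairs $x,y\in B$ with $|h_x-h_y|\ge2$. Choose for each $x$ a neighbour $x'\in B$. If $|h_x-h_y|\ge2$, then $h'=h^{x'y}$ has a cliff on $xx'$. From $f(h)\le2[g(h)-g(h')]^2+2f(h')$ we get
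\[
\Prob(|h_x-h_y|\ge2)\le2d_{x'y}+Cq_{xx'} .
\]
Averaging and using Eq.~(\ref{far}), we obtain for each fixed $\eta>0$
\begin{equation}
\Prob(A_0\ge\eta)\le CD_B .\label{two}
\end{equation}

{\it (d) The activity is uniform.} For $k=0,1$, let $w_k$ be the factor which the four bonds at the origin contribute to $\omega$ when $\sigma_0=k$. Let $\varphi$ be a local function of the parities which does not involve $\sigma_0$, and put
\begin{gather*}
F_k(\varphi)=\varphi\,{\bf 1}\{\sigma_0=k\}/w_k,\\
A_\varphi=\langle F_1(\varphi)\rangle_B\langle F_0(1)\rangle_B-\langle F_0(\varphi)\rangle_B\langle F_1(1)\rangle_B .
\end{gather*}
For fixed $\varphi$ and $\eta$ we claim that
\begin{equation}
\Prob(|A_\varphi|\ge\eta)\le C\big(D_B+e^{-cR^2}\big).\label{act}
\end{equation}
We adapt Chatterjee's exchangeable pair argument \cite{Cha} to a distribution which is out of equilibrium.

Expand the two averages as $A_\varphi=R^{-4}\sum_{x,y\in B}a_{xy}$, with bounded $a_{xy}$. Except for $O(R^2)$ nearby pairs,
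\[
\omega\,a_{xy}=\tilde\omega\,\varphi_x\big({\bf 1}\{\sigma_x=1,\sigma_y=0\}-{\bf 1}\{\sigma_x=0,\sigma_y=1\}\big).
\]
Here $\varphi_x$ is $\varphi$ translated to $x$, and $\tilde\omega$ omits the bonds at $x$ and $y$. Thus $\omega a_{xy}$ changes sign under the exchange of $x$ and $y$, which we denote by a prime.

Let $u=\min\{1,\exp[\lambda R^2(A_\varphi-\eta)]\}$, with $0<\lambda\le1$. An exchange alters $A_\varphi$ by $O(R^{-2})$. Hence $|u-u'|\le C\lambda u$ and $u'\le Cu$, with $C$ independent of $\lambda$. For a distant pair, antisymmetry and the Cauchy--Schwarz inequality give
\begin{align*}
\E[a_{xy}u]&=\tfrac12\sum_h\omega\,a_{xy}\big[g^2(u-u')+(g-g')(g+g')u'\big]\\
&\le C\lambda\,\E u+C(d_{xy}\,\E u)^{1/2}.
\end{align*}
We average over all pairs and use Eq.~(\ref{far}), to get
\[
\E[A_\varphi u]\le C(\lambda+R^{-2})\E u+C(D_B\,\E u)^{1/2}.
\]
On the other hand, $A_\varphi u\ge\eta u/2-Ce^{-\lambda\eta R^2/2}$ for every configuration. For $\lambda$ small and $R$ large we have $C(\lambda+R^{-2})\le\eta/4$, and the two bounds give $\E u\le C(D_B+e^{-cR^2})$. Now $u=1$ when $A_\varphi\ge\eta$. Repeating the argument with $-\varphi$ proves Eq.~(\ref{act}). Bounded values of $R$ are covered by increasing $C$.

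{\it (e) Identification of the state.} We claim that there are $\eta>0$ and finitely many $\varphi$ such that every sufficiently large window with $A_0<\eta$ and all $|A_\varphi|<\eta$ is in equilibrium. If not, there is a sequence of windows out of equilibrium along which $R\to\infty$, $A_0\to0$, and $A_\varphi\to0$ for the indicator $\varphi$ of every finite pattern not involving the origin.

In each window, let $n$ be the least integer such that a fraction exceeding $\sqrt{A_0}$ of the heights are at most $n$. All but a fraction $2\sqrt{A_0}$ of the heights then equal $n$ or $n+1$. Pass to a subsequence on which $n$ has fixed parity and the averages of all local functions of $\sigma$ converge. The limit is a translation invariant measure $\mu$. With $z_k=\mu(F_k(1))$, it satisfies
\[
z_0\,\mu(F_1(\varphi))=z_1\,\mu(F_0(\varphi))
\]
for all $\varphi$. If $z_0$ or $z_1$ vanishes, $\sigma$ is constant under $\mu$. Otherwise, replace $\varphi$ by $\varphi w_0w_1$. This shows that the conditional odds of $\sigma_0=1$, given all other parities, are
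\[
\frac{z_1w_1}{z_0w_0}=\frac{z_1}{z_0}\,e^{\beta|\tau|(j-2)},
\]
where $j$ is the number of odd neighbours. These are the single site Gibbs conditions of the lattice gas, and they imply all the others \cite{Geo}.

Hence the law of $\sigma$, and by symmetry that of $1-\sigma$, is one of the $\nu_\rho$. Outside a vanishing fraction of sites, $h-n$ equals $\sigma$ for even $n$ and $1-\sigma$ for odd $n$. The windows are therefore eventually in equilibrium, which is a contradiction.

By Eqs.~(\ref{two}) and (\ref{act}), $B$ is out of equilibrium at time $s$ with probability at most $C(D_B+e^{-cR^2})$. Each bond belongs to at most $R^2$ windows. Averaging over $B$ and $s$ and using Eq.~(\ref{diss}) proves the theorem. $\square$

We now turn to the morphology. Let $m$ be the mean height in the $\ell\times\ell$ block at a site. Fix $0<\delta<1/10$, and for $T<T_c$ take also $4\delta<\rho_+-\rho_-$. Choose $\ell$ so that
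\begin{equation}
P_\theta(|m-\theta|>\delta)\le\delta/2\quad\mbox{for every allowed }\theta .\label{block}
\end{equation}
This is possible by Dini's theorem. Indeed, the variance of $m$ is continuous and periodic in $\theta$, does not increase when $\ell$ is doubled, and tends to zero on the closed set of allowed $\theta$ by ergodicity.

A window is {\it flat at} $\theta$ if $|m-\theta|\le\delta$ on at least a fraction $1-\delta$ of its sites. It {\it contains a step of layer} $n+1$ if each of the two conditions $|m-n-\rho_\pm|\le\delta$ holds on at least a fraction $1/2-\delta$ of its sites. Such a window is not flat at any thickness.

We also need to express that the droplet has not yet disappeared. Fix $\alpha>0$ and let $\theta=n+\rho$ with $0<\rho<1$. The droplet {\it crosses} $\theta$ if there are two squares of side at least $\alpha N$ such that the fraction of columns higher than $n$ is at least $\rho+\alpha$ in one and at most $\rho-\alpha$ in the other. Finally, put
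\[
\Gamma=1+\frac{WN^2\ln t}{t},\qquad R_0=\lceil C_0\sqrt{\ln N}\,\rceil ,
\]
where $C_0$ is a sufficiently large constant.

{\bf Theorem 2.} {\it Let $R_0\le R\le N$.}

(i) {\it For $T\ge T_c$, the mean number of windows which are not flat at any thickness is at most $C\Gamma R^2$.}

(ii) {\it For $T<T_c$, outside an event of probability at most $C\Gamma R/N$, a droplet which crosses $n+1/2$ has at least $cNR$ windows containing a step of layer $n+1$.}

(iii) {\it Let $\theta$ be allowed and not an integer. Outside an event of probability at most $C\Gamma R/N$, a droplet which crosses $\theta$ has at least $cNR$ windows flat at $\theta$.}

(iv) {\it Let $\theta>0$ be farther than $2\delta$ from every allowed thickness. The probability that some window of side $R$ or more is flat at $\theta$ is at most $C\Gamma\ln N/R^2$.}

{\it Proof.} Take $\gamma\le\delta/2$. By Theorem 1 and the choice of $R_0$,
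\begin{equation}
\E\,\#\{\mbox{windows of side $R$ out of equilibrium}\}\le C\Gamma R^2 .\label{count}
\end{equation}
For $T\ge T_c$ all thicknesses are allowed. A window in equilibrium is then flat by Eq.~(\ref{block}), which gives (i).

For (ii) and (iii), write the thickness crossed as $\theta=n+\rho$. We may assume that $R/N$ is small, since otherwise the bounds are trivial. Let $v_B$ be the fraction of columns in $B$ higher than $n$. Its average over the windows inside either of the two squares differs from the fraction for that square by $O(R/N)$. Hence at least $cN^2$ windows have $v_B\ge\rho+\alpha/2$, and at least $cN^2$ have $v_B\le\rho-\alpha/2$.

Join each position of the first kind to each of the second, along a row and then a column. A unit shift changes $v_B$ by at most $1/R$. For $\gamma\le\alpha/2$, each of these $cN^4$ paths therefore contains at least $\gamma R$ windows with $|v_B-\rho|\le\gamma$. A position lies on at most $2N^3$ paths, so there are at least $cNR$ such windows. By Eq.~(\ref{count}) and Markov's inequality, at least half of them are in equilibrium, except with probability $C\Gamma R/N$.

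If one of them is in equilibrium at $\theta'$, then $|P_{\theta'}(h_0>n)-\rho|\le2\gamma$. For small $\gamma$ this forces $|\theta'-\theta|\le2\gamma$. By continuity, we can choose $\gamma$ so that the block statistics of the window are within $\delta/2$ of $P_\theta$. Eq.~(\ref{block}) now gives (iii). It also gives (ii), because $P_{n+1/2}=(P_{n+\rho_-}+P_{n+\rho_+})/2$ below $T_c$.

For (iv), every $P_{\theta'}$ is a mixture of states of allowed thickness, so Eq.~(\ref{block}) gives $P_{\theta'}(|m-\theta|\le\delta)\le\delta/2$. A window in equilibrium thus has $|m-\theta|\le\delta$ on at most a fraction $\delta$ of its sites. We may assume $R\ge2R_0$. A window of side $R'\ge R$ contains at least $R'^2/4$ windows of side $R_0$. If it is flat at $\theta$, these have $|m-\theta|>\delta$ on a mean fraction at most $4\delta$ of their sites. For at least half of them the fraction is at most $8\delta<1-\delta$. Hence at least $R^2/8$ windows of side $R_0$ are out of equilibrium. By Eq.~(\ref{count}), this has probability at most $C\Gamma R_0^2/R^2$. $\square$

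Finally, we determine how long a droplet survives. This also supplies the crossing condition in Theorem 2.

{\bf Theorem 3.} {\it Start from $K$ full layers on a square of side $\lfloor aN\rfloor$, with $K$ and $0<a<1$ fixed.}

(i) {\it For every non-integer $\theta\in(0,K)$ there is an $\alpha>0$ such that the droplet crosses $\theta$ with probability at least $1-C\sqrt{t\ln t}/N$.}

(ii) {\it The whole substrate, taken as one window, is in equilibrium with probability at least $1-CN^2\ln t/t-Ce^{-cN^2}$.}

{\it Proof.} Part (ii) is Theorem 1 with $R=N$.

For (i), consider the mean current through a bond $b=xy$. By detailed balance, its regular part is the sum of $\omega r(g^2-g'^2)$ over the regular slides from $x$ to $y$, which is at most $Cd_b^{1/2}$ in modulus. Its irregular part is at most $q_b\le q_b^{1/2}$. Let $\phi$ change by at most $C/N$ across each bond. The Cauchy--Schwarz inequality and Eq.~(\ref{diss}) give, for $s\le t$,
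\[
\Big|\E\sum_x\phi_x[h_x(s)-h_x(0)]\Big|\le\frac CN\int_0^t\sum_b(d_b+q_b)^{1/2}\,ds'\le CN\sqrt{t\ln t}.
\]
Choose $0\le\phi\le1$ to vanish outside the initial droplet and to equal one on a square of side $cN$ inside it. Heights never exceed $K$, so the mean number of columns lower than $K$ in that square is at most $CN\sqrt{t\ln t}$. A function supported on the initially dry region gives the same bound for the occupied columns of a square there. Markov's inequality proves (i). $\square$

Thus the droplet is essentially intact for $t\ll N^2/\ln N$. For $t\gg N^2\ln N$ it has become an equilibrium film, which is flat if its mean thickness $Ka^2$ is allowed. This is the $t^{1/2}$ law up to logarithms, including at and below $T_c$.

To see the size of the transition, note that a step of length $L$ is seen by about $LR$ windows. Take the droplet of Theorem 3, with $t=N^2/\ln^2N$ and $R=R_0$. Below $T_c$, with probability tending to one, each of the $K$ layers has its own step, of length at least $cN$ in this sense. At and above $T_c$, the mean total length of all steps is $O(\ln^{7/2}N)$.

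The flat patches differ just as strongly. Take $t=N^2$ and suppose that the droplet still crosses the thickness in question. At an allowed non-integer thickness there are flat patches of side of order $N/\ln N$. At a forbidden thickness, none has side much larger than $\ln N$.

\vskip6mm
{\it Summary and Discussion.--}
We have proved that the SOS model of Ref.~\cite{VAK1} has a sharp layering transition. Although its dynamics is irreversible, the droplet locally consists of full layers carrying an equilibrium lattice gas, for windows with $1\ll R\ll(t/W\ln t)^{1/2}$. At and above $T_c$ the profile passes through every intermediate thickness without sharp steps. Below $T_c$ it jumps between $n+\rho_-$ and $n+\rho_+$. The step height $\rho_+-\rho_-$ is given by Eq.~(\ref{Tc}). It is the same for all layers and vanishes as $(T_c-T)^{1/8}$.

These results change the interpretation of the simulations in two respects. First, neither the substrate potential nor the permeation rate affects $T_c$ or the step height, although both can influence the shapes of small droplets. Second, the lowest temperature of Refs.~\cite{VAK1,VAK2}, $kT/|\tau|=0.6$, lies about six per cent above $T_c$. The layering seen there cannot persist as sharp steps in large droplets. We expect that it reflects slow diffusion near the critical point, but have not proved this.

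We have not derived an equation for the motion of the steps, and our estimates do not exclude that a step breaks up into islands. The theorems also concern typical times rather than every instant. For experiments, the model suggests measuring the distribution of local film thickness, which should develop one gap per layer when the two-dimensional film is cooled through its critical point.

\end{document}
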